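\documentclass[onecolumn,amsmath,amssymb,pre]{revtex4}

\newcommand{\cL}{\mathcal L}
\newcommand{\cX}{\mathcal X}
\newcommand{\ep}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Excitable localized structures in a two-dimensional Kerr cavity at large
detuning: threshold, waveform and critical pump}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We prove that the two-dimensional Lugiato-Lefever equation with a homogeneous
pump is excitable at large detuning $\theta$, a property so far inferred from
simulations. The threshold is the stable manifold of a localized structure with
a single unstable direction. We follow both branches of its unstable manifold
through the infinite-dimensional phase space, by means of a four-variable system
with controlled errors, and show that both end at the homogeneous state. One of
them first produces a self-focusing spike, whose waveform solves an ordinary
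differential equation with a single parameter. This holds for background
intensities $I_s\gg\theta^{-1}$ up to a critical value
$I_c\propto\theta^{-7/9}$. The relative height of the spike takes every value
above one in this range, and from $I_c$ onwards it has no bound uniform in
$\theta$.
\end{abstract}

\maketitle

\section{Introduction} \label{sec:intro}

A driven optical cavity containing a Kerr medium can hold bright spots of light
on a uniform background. These localized structures (LS), or cavity solitons,
are described by the Lugiato-Lefever equation \cite{LL}. In two transverse
dimensions they are close relatives of the Townes soliton of the nonlinear
Schr\"odinger equation (NLSE), which lies at the border between spreading and
collapse, and they have a rich set of instabilities \cite{Firth02,Skryabin}.

Gomila, Mat\'ias and Colet \cite{GMC} found numerically that these LS make the
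cavity excitable: a disturbance exceeding a threshold triggers a large pulse,
after which the field returns to rest. Gomila, Jacobo, Mat\'ias and Colet
\cite{GJMC} then reconstructed the underlying phase space. By projecting
simulated trajectories at $\theta\simeq1.3$ on two localized modes of an unstable
LS, they obtained a planar picture in which this LS is a saddle, its stable
manifold is the threshold, and a saddle-loop bifurcation opens the excitable
region. The scenario was later extended, again numerically, to localized pumps
and nonlocal media \cite{Jacobo,Gelens}. To our knowledge, neither a proof of
excitability nor a formula for the response has been given. Rigorous work on
Kerr cavity solitons, such as Refs.~\cite{Bengel,BdR}, concerns existence and
local stability in one dimension. Excitability is a global property, since an
orbit has to be followed from the saddle all the way to the rest state.

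In this work we solve this problem for large detuning. We prove that the
threshold exists, that the response is all-or-none, and that the field returns
to the homogeneous state. We also obtain the shape, height and duration of the
response, and the pump at which the losses stop holding its relative height
bounded.

Several of our tools are known. The equations for the width and excess power of
a weakly damped Townes beam without pump were derived formally by Fibich and
Papanicolaou \cite{FP}, and Fibich used them to study the arrest of collapse
\cite{Fibich}. We use the rigorous form of the modulation method
\cite{W85,RS} and a potential well in the manner of Payne and Sattinger
\cite{PS}. The slow modes of driven Townes solitons were studied formally in
Ref.~\cite{Skryabin} and, for parametric driving, in Ref.~\cite{BAZ}. The new
mechanism identified here is that the pump hands a definite amount of power to
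the LS while its phase unlocks. This amount does not depend on how small the
disturbance was, and it fixes the whole spike.

The paper is organized as follows. Section~\ref{sec:model} introduces the model
and Section~\ref{sec:overview} states the results. The saddle and its modes are
studied in Section~\ref{sec:modes}, and the reduced equations in
Section~\ref{sec:reduced}. Section~\ref{sec:escape} follows the orbits as they
leave the saddle, and Section~\ref{sec:excit} follows them through the spike and
back to rest. Section~\ref{sec:concl} contains concluding remarks. Two
appendices supply the technical derivations.

\section{Model} \label{sec:model}

The intracavity field $E(x,t)$, $x\in\mathbb R^2$, obeys
\begin{equation}
\partial_tE=-(1+i\theta)E+i\nabla^2E+E_0+i|E|^2E . \label{lle}
\end{equation}
A constant $E_s$ is a solution when $E_0=[1+i(\theta-I_s)]E_s$, with
$I_s=|E_s|^2$. As in Ref.~\cite{GJMC}, the parameters are $\theta$ and $I_s$. We
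put $\ep=1/\theta$ and $a=(I_s/\theta)^{1/2}$, and consider any sequence of
parameter values such that
\begin{equation}
a\to0,\qquad \ep/a\to0, \label{regime}
\end{equation}
that is, $\theta^{-1}\ll I_s\ll\theta$. Limits are taken along this sequence,
and statements hold far enough along it. The constants $c,C>0$, and those
implied by $O$, $\lesssim$ and $\asymp$, are uniform along the sequence.

Let $A=ae^{i\chi}$, with a phase $\chi$ to be chosen, and write
$E=(E_s/A)[A+v(\sqrt\theta\,x,\theta t)]$. From now on $x$ and $t$ are the
rescaled variables, and $r=|x|$. With gradients taken in the real product
$\ip fg={\rm Re}\int f\bar g$, Eq.~(\ref{lle}) becomes exactly
\begin{equation}
iv_t=H'(v)-i\ep v,\qquad H=S-P, \label{veq}
\end{equation}
\[
S=\tfrac12\|v\|^2-\tfrac14\int|v|^4,\qquad
P=\int\Big[|v|^2{\rm Re}(\bar Av)+a^2|v|^2+\tfrac12{\rm Re}(\bar A^2v^2)\Big],
\]
where $\|v\|^2=\int(|\nabla v|^2+|v|^2)$. The phase space $\cX$ consists of the
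functions in $H^1(\mathbb R^2)$ with $v(-x)=v(x)$. This removes translations and
keeps the radial and all even azimuthal perturbations. Equation~(\ref{veq})
defines a local flow on $\cX$, smooth in the initial data, and solutions
continue while $\|v\|$ is bounded \cite{Cazenave}. The power $M=\int|v|^2$ and
$H$ satisfy
\begin{align}
M_t&=F(v):=-2\ep M+2\,{\rm Im}\int(\bar A|v|^2v+\bar A^2v^2), \label{mass}\\
H_t&=-\ep Z(v),\qquad Z(v):=\ip{H'(v)}{v}. \label{ham}
\end{align}

The Townes profile $Q(r)>0$ is the decaying solution of $\nabla^2Q-Q+Q^3=0$. We
set
\[
M_c=\int Q^2=\int|\nabla Q|^2=\tfrac12\int Q^4,\qquad J=\int r^2Q^2,\qquad
\kappa=\int Q^3 ,
\]
and use the following known facts \cite{W83,W85,Kwong,RS}. First,
\begin{equation}
\int|v|^4\le\frac{2M}{M_c}\int|\nabla v|^2 . \label{GN}
\end{equation}
Second, $\cL_0=S''(Q)$ acts as $\cL_+=-\nabla^2+1-3Q^2$ on real parts and as
$\cL_-=-\nabla^2+1-Q^2$ on imaginary parts. On even functions it has one
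negative eigenvalue, its kernel is spanned by $iQ$, and the rest of its spectrum
is positive and separated from zero. Third, with $\Lambda=1+x\cdot\nabla$,
\begin{equation}
\cL_+\Lambda Q=-2Q,\qquad \cL_-(r^2Q)=-4\Lambda Q,\qquad \cL_+\rho=r^2Q .
\label{chain}
\end{equation}
The last equation defines a smooth, radial, exponentially decaying function
$\rho$. One has $\ip{Q}{\Lambda Q}=0$, $\ip{r^2Q}{\Lambda Q}=-J$ and
$\ip Q\rho=J/2$. Finally, for $f\in\cX$,
\begin{equation}
\ip{\cL_0f}{f}\ge c\|f\|^2-C\big(\ip fQ^2+\ip f{r^2Q}^2+\ip f{i\rho}^2\big).
\label{coer}
\end{equation}

\section{Overview of the results} \label{sec:overview}

Two ordinary differential equations govern the response. Their properties are
proved in Appendix B. The first is a fourth-order pendulum,
\begin{equation}
\Phi''''=\sin\Phi,\qquad \Phi(\tau)\sim e^\tau\quad(\tau\to-\infty),
\label{pend}
\end{equation}
for which $\gamma=\lim_{\tau\to\infty}\Phi'''(\tau)$ exists and is positive. The
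second is
\begin{equation}
\ell_\pm''=\frac{k\,(T\mp1)}{\ell_\pm^3},\qquad \ell_\pm(0)=1,\quad
\ell_\pm'(0)=0 . \label{outer}
\end{equation}
For $k>0$, $\ell_-(T)$ increases to infinity. The behavior of $\ell_+$ changes at
a number $k_c\in[3/2,3]$. For $0<k<k_c$ it falls to a minimum
$\ell_{\min}(k)>0$ and then increases to infinity. The minimum is continuous in
$k$, equals $1$ at $k=0$, and tends to $0$ as $k\to k_c$. For $k\ge k_c$,
$\ell_+$ reaches zero at some $T\le1$.

The scales linking these equations to the cavity are
\begin{equation}
\delta=\Big(\frac{16\kappa a}{J}\Big)^{1/4},\qquad
\beta_0=\frac{\gamma\delta^3}{2},\qquad t_1=\frac{J\beta_0}{8M_c\ep},\qquad
k=\beta_0t_1^2=\frac{\gamma^3\kappa^{9/4}}{J^{1/4}M_c^2}\,I_s^{9/8}\theta^{7/8}.
\label{scales}
\end{equation}
Assume (\ref{regime}) and $k\to k_\infty\in[0,\infty]$. We prove the following
four statements.

{\it (i) The saddle.} For a suitable $\chi=o(1)$ there is a radial stationary LS
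$v_*=Q+O(a)$. It is a hyperbolic saddle in $\cX$ with one unstable direction. In
the time units of Eq.~(\ref{lle}), its spectrum consists of two simple
eigenvalues
\begin{equation}
\lambda_u=\theta\delta\,[1+o(1)],\qquad \lambda_s=-2-\lambda_u, \label{eigs}
\end{equation}
and a part on the line ${\rm Re}\,\lambda=-1$. This part includes two further
localized modes, with ${\rm Im}\,\lambda=\pm\theta\delta[1+o(1)]$. We call
$v^+(t)$ and $v^-(t)$ the two orbits that form the unstable manifold.

{\it (ii) The waveform.} Let $k_\infty<\infty$, and let the solution $\ell_\pm$ of
Eq.~(\ref{outer}) with $k=k_\infty$ be positive on $[0,T_1]$. For a suitable
origin of time and a real phase $\phi(t)$,
\begin{equation}
\sup_{t\le T_1t_1}\Big\|v^\pm(t)-\frac{e^{i\phi(t)}}{\ell_\pm(t/t_1)}\,
Q\Big(\frac{\cdot}{\ell_\pm(t/t_1)}\Big)\Big\|\to0 , \label{wave}
\end{equation}
where $\ell_\pm=1$ for negative arguments.

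{\it (iii) Return to rest and critical pump.} Define the gain
$G^\pm=\sup_t\int|\nabla v^\pm|^2/\int|\nabla v_*|^2$. For a rescaled Townes
profile this ratio is also the ratio of peak intensities. If $k_\infty<k_c$, both
orbits exist for all times and tend exponentially to $v=0$, and
\begin{equation}
G^-\to1,\qquad G^+\to\ell_{\min}(k_\infty)^{-2}. \label{gain}
\end{equation}
If $k_c\le k_\infty\le\infty$, then $G^+\to\infty$.

{\it (iv) The threshold.} Let $k_\infty<k_c$ and fix the parameters far enough
along the sequence. The local stable manifold of $v_*$ is a smooth hypersurface
that divides a neighborhood of $v_*$ into two sides, $+$ and $-$. Every solution
starting on either side tends to $v=0$. As the initial distance $\Delta$ to the
hypersurface tends to zero on the side $\pm$, the solution converges to $v^\pm$
after a delay, uniformly on forward half-lines of time. In the units of
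Eq.~(\ref{lle}) the delay is $\lambda_u^{-1}\ln(1/\Delta)$ plus a term bounded as
$\Delta\to0$. For small $\alpha\ne0$, the initial condition $(1+\alpha)v_*$,
which is the type used in Refs.~\cite{GMC,GJMC}, lies on the side given by the
sign of $\alpha$.

Since the sequence is arbitrary, for each $k_1<k_c$ there is a constant $C$ such
that the return to rest and statement (iv) hold in the whole region
$\theta\ge C$, $I_s\ge C/\theta$, $k\le k_1$. The value $k=k_c$ corresponds to
\begin{equation}
I_c=\Big(\frac{k_cJ^{1/4}M_c^2}{\gamma^3\kappa^{9/4}}\Big)^{8/9}\theta^{-7/9}.
\label{Ic}
\end{equation}

\section{The saddle and its modes} \label{sec:modes}

Put $R(v)=P'(v)+i\ep v$, so that stationary solutions satisfy $S'(v)=R(v)$. Let
$\Pi$ be the orthogonal projection that removes the component along $iQ$. Since
$\cL_0$ is invertible on the range of $\Pi$, the implicit function theorem gives
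a radial solution $v=Q+\psi$ of $\Pi[S'(v)-R(v)]=0$, with $\psi=\Pi\psi=O(a)$
depending continuously on $\chi$. We apply the theorem in the norm
$\|(1+r^2)^4\psi\|_{H^6}$, which controls all the weights and derivatives used
below.

The residual $S'(v)-R(v)$ is a multiple of $iQ$. Its product with $iv$ is
$F(v)/2$, so it vanishes exactly when $F(v)=0$. Now
$F(v)=-2(\ep M_c+a\kappa\sin\chi)+O(a^2)$. The intermediate value theorem
therefore gives a stationary solution $v_*$, with $\chi=o(1)$ and
\begin{equation}
\tfrac12\delta^4\sin\chi=-8M_c\ep/J+O(a^2). \label{chi}
\end{equation}
Note that $H'(v_*)=i\ep v_*$, $Z(v_*)=0$ and $H(v_*)=M_c/2+O(a)$.

Small deviations obey $z_t=-i\cL z-\ep z$, where $\cL=H''(v_*)=\cL_0+O(a)$. A
solution of $\cL e=i\mu e$ is a mode with $\lambda=\theta\mu-1$. For small real
$\mu$, the equation $\Pi(\cL-i\mu)e=0$ has a unique solution of the form
$e=iQ+\Pi e$, and this is a mode when $g(\mu):=\ip{(\cL-i\mu)e}{iQ}$ vanishes.
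The function $g$ is analytic. It is even, because it is a scalar Schur complement
of $\cL-i\mu$, whose transpose is $\cL+i\mu$. Solving order by order with
(\ref{chain}) gives, up to a factor $1+O(\mu^2)$,
\begin{equation}
e=iQ+\frac\mu2\Lambda Q-\frac{i\mu^2}{8}r^2Q+\frac{\mu^3}{8}\rho+O(a+\mu^4).
\label{evec}
\end{equation}
With $\cL_0$ in place of $\cL$ this yields $g=-J\mu^4/16+O(\mu^6)$. Restoring
$\cL$ adds $\ip{\cL iQ}{iQ}+O(a|\mu|+a^2)$. Since $\cL iQ=O(a)$ and $Z(v_*)=0$,
\begin{equation}
\ip{\cL iQ}{iQ}=\partial_\phi^2H(e^{i\phi}v_*)\big|_{\phi=0}+O(a^2)
=a\kappa\cos\chi+O(a^2)>0 . \label{phasepos}
\end{equation}
Hence $g(\mu)=(J/16)[\delta^4-\mu^4+o(\delta^4)]$ for $|\mu|\le2\delta$, and $g$
has real zeros $\pm\mu$ with $\mu=\delta[1+o(1)]$. We call the corresponding modes
(\ref{evec}) $e_\pm$. The same expansion holds for complex $\mu$ in the
complexified problem. As $g$ is real on the imaginary axis, it also has two
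imaginary zeros of modulus $\delta[1+o(1)]$.

It remains to locate the rest of the spectrum. By (\ref{phasepos}) the zero
eigenvalue of $\cL_0$ becomes positive, so $\cL$ is invertible and has exactly
one negative direction. Moreover $\ip{\cL e_\pm}{e_\pm}=0$, while (\ref{evec})
gives
\begin{equation}
\ip{\cL e_+}{e_-}=\mu\ip{ie_+}{e_-}=\tfrac14J\mu^4[1+o(1)]>0 . \label{pair}
\end{equation}
The plane spanned by $e_\pm$ thus contains the negative direction. Its
$\cL$-orthogonal complement is invariant, and there $\ip{\cL z}{z}^{1/2}$ is an
equivalent norm, which the linear flow multiplies by exactly $e^{-\ep t}$. This
proves (i). The reflection symmetry behind $\lambda_s=-2-\lambda_u$ is familiar
in one dimension \cite{Bengel}. It also accounts for the values $0.177$ and
$-2.177$ reported in Ref.~\cite{GJMC}.

\section{Reduced dynamics} \label{sec:reduced}

We describe the LS by its phase, width and chirp, $p=(\phi,L,b)$, through the
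unitary map
\[
(\mathcal G_pf)(x)=L^{-1}e^{i\phi-ibr^2/(4L^2)}f(x/L).
\]
Let $L$ range over a fixed compact subset of $(0,\infty)$. A field close to some
$\mathcal G_{(\phi,L,0)}v_*$ can be written as
\begin{equation}
v=\mathcal G_pv_*+w,\qquad
\eta:=\mathcal G_p^{-1}w\ \perp\ r^2Q,\ i\Lambda Q,\ i\rho, \label{decomp}
\end{equation}
with $b$ and $n:=\|w\|$ small. The fourth variable is the excess power
$\beta=4[M(v)-M(v_*)]/J$. We abbreviate
\[
\Omega=L^{-2}-1,\qquad d=|e^{i\phi}-1|+|L-1|+|b|,\qquad q=n^2+a(d+n).
\]
Appendix A shows that, while $|b|+n$ is below a small fixed constant,
\begin{subequations} \label{mod}
\begin{align}
\phi_t&=\Omega+O(|\beta|+q),\\
L_t&=-b/L+O(q),\\
(b/L)_t&=\beta/L^3+O(q),\\
\beta_t&=\tfrac12\delta^4\big[L^{-1}\sin(\phi-\chi)+\sin\chi\big]
+O\big(a(|b|+n+ad)\big), \label{modbeta}
\end{align}
\end{subequations}
together with
\begin{align}
Z(v)&=-M_c\Omega+O(|b|+n+ad), \label{Zest}\\
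c\,n^2&\le W(v)+\tfrac J8\big(\Omega\beta-b^2/L^2\big)+C(\beta^2+ad^2).
\label{nest}
\end{align}
Here $W(v)=H(v)-H(v_*)-\ep\ip{iv_*}{v}$ is the energy relative to the saddle. All
the errors vanish at the saddle, so the estimates can be used arbitrarily close
to it. Since $W'(v_*)=0$ and $v_t=-iW'(v)-\ep(v-v_*)$, we also have
\begin{equation}
|W_t|=\ep\,|\ip{W'(v)}{v-v_*}|\lesssim\ep\|v-v_*\|^2 . \label{Wt}
\end{equation}

To close the system we must show that the remaining degrees of freedom, contained
in $w$, stay small. Consider
\[
D=\frac8J\,[H(v)-H(v_*)]+\Omega\beta-\frac{b^2}{L^2}
+\frac{\delta^4\cos(\phi-\chi)}{2L}.
\]
Suppose that $D(0)=O(a)$ and that, on an interval starting at $t=0$,
\begin{equation}
L\asymp1,\qquad |b|\lesssim\delta^{3/2},\qquad |\beta|\lesssim\delta^3,\qquad
t\lesssim\delta^{-3/2}. \label{box}
\end{equation}
Recall that $a\asymp\delta^4$. By (\ref{nest}), $n^2\lesssim|D|+a$. We now
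differentiate $D$ using Eqs.~(\ref{ham}), (\ref{chi}), (\ref{mod}) and
(\ref{Zest}). The leading terms cancel in three pairs. The term
$8M_c\ep\Omega/J$ from $H_t$ cancels the loss term in $\Omega\beta_t$. The pump
term in $\Omega\beta_t$ cancels the derivative of the cosine. The term
$2b\beta/L^4$ from $\Omega_t\beta$ cancels the derivative of $-b^2/L^2$. What
remains is
\[
|D_t|\lesssim(|b|+|\beta|+a)(n^2+a)+an\lesssim\delta^{3/2}(|D|+a),
\]
where we used $an\lesssim\delta^2(a+n^2)$. Gronwall's inequality gives
\begin{equation}
n^2\lesssim a,\qquad q\lesssim a . \label{rad}
\end{equation}
In particular, the solution and its decomposition continue for as long as
(\ref{box}) holds.

\section{Escape from the saddle} \label{sec:escape}

Near the saddle the natural variables are $\tau=\delta t$ and
\[
X=(\phi,\ \Omega/\delta,\ 2b/\delta^2,\ 2\beta/\delta^3).
\]
For bounded $X$, Eqs.~(\ref{mod}) read
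\begin{equation}
\frac{dX}{d\tau}=(X_2,X_3,X_4,\sin X_1)
+O\big((\delta+|\chi|)|X|+n+n^2/\delta^3\big). \label{Xeq}
\end{equation}
The linear part is a cyclic permutation, an orthogonal matrix with eigenvalues
$\pm1,\pm i$. Let $X_u$ be the component of $X$ along the unstable unit vector
$(1,1,1,1)/2$, and $X_\perp$ the orthogonal part.

Let $v^\pm$ be the branch of the unstable manifold tangent to $\pm e_+$. To first
order, (\ref{decomp}) reads
$v-v_*=i\phi v_*-(L-1)\Lambda v_*-ibr^2v_*/4+w$, and $\beta=8\ip{v_*}{v-v_*}/J$.
By (\ref{evec}), the direction $e_+$ corresponds to $X=(1,1,1,1)+o(1)$ and
$n=O(\delta^3)$. For very negative times, both orbits therefore lie strictly
inside the region
\begin{equation}
|X_\perp|\le|X_u|,\qquad n\le\delta^{3/2}|X|,\qquad |X|\le x_0, \label{cone}
\end{equation}
where $x_0$ is a small fixed constant.

In this region Eq.~(\ref{Xeq}) differs from its linear part by
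$O([x_0+o(1)]|X|)$. Thus $d|X_u|/d\tau\ge|X_u|/2$ and
$d|X_\perp|/d\tau\le|X_u|/4$. The first inequality in (\ref{cone}) stays strict,
and $\int_{-\infty}^t|X|^j\,dt\lesssim|X(t)|^j/\delta$ for $j=1,2$. Since
$\|v-v_*\|\lesssim|X|$, integrating (\ref{Wt}) and using (\ref{nest}) gives
\[
n^2\lesssim(\ep/\delta+a)|X|^2=o(\delta^3)|X|^2 .
\]
So the second inequality also stays strict, and each orbit reaches $|X|=x_0$. We
take this moment as $t=0$. For $t\le0$, Eq.~(\ref{Zest}) gives $Z=O(\delta|X|)$,
whence $H(v)-H(v_*)=O(\ep)$. Thus $D(0)=O(a)$, as required for (\ref{rad}).

The error in Eq.~(\ref{Xeq}) now tends to zero for $\tau\le0$. By (\ref{rad}) it
also does so on bounded intervals of positive $\tau$, as long as $X$ is bounded.
Along subsequences, $X$ therefore converges locally uniformly to a solution of
$\Phi''''=\sin\Phi$ with $|X(0)|=x_0$ and $|X|\lesssim e^{\tau/2}$ for $\tau\le0$.
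Such a solution lies on the one-dimensional unstable manifold of the origin, and
the sign of $X_u$ selects the branch. Up to a fixed shift of $\tau$, we conclude
that
\begin{equation}
X\to\pm(\Phi,\Phi',\Phi'',\Phi''') \label{Xlim}
\end{equation}
locally uniformly. Because $\Phi'''\to\gamma$, the orbit $v^\pm$ leaves this stage
with excess power close to $\pm\beta_0$.

\section{Excitable behavior} \label{sec:excit}

\subsection{The spike}

Once the phase rotates, the pump averages out and the losses drain the excess
power. The averaging needs care, because the rotation stops when the width
returns through $L=1$.

Let $k_\infty<\infty$. From (\ref{scales}),
\begin{equation}
\delta t_1\asymp a/\ep\to\infty,\qquad t_1\lesssim\delta^{-3/2},\qquad
k\asymp\delta(\delta t_1)^2\gg\delta . \label{orders}
\end{equation}
To include the case $k_\infty=0$ we use the variables
\[
T=t/t_1,\qquad L=1-k\xi,\qquad b/L=\beta_0t_1\zeta,\qquad \beta=\beta_0B .
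\]
Let $\xi_\pm$ solve $\xi_\pm''=(\pm1-T)/(1-k_\infty\xi_\pm)^3$ with zero initial
data, so that $\ell_\pm=1-k_\infty\xi_\pm$. Fix $T_1$ as in (ii). We start at
$t_0=\tau_0/\delta$, with $\tau_0$ large and fixed, so that $T_0=t_0/t_1\to0$. By
(\ref{Xlim}), at this time the ratios $\pm B$, $\pm\zeta/T_0$ and
$\pm2\xi/T_0^2$ are as close to one as we wish if $\tau_0$ is large. While
$\xi,\zeta,B$ and $1/L$ are bounded, (\ref{box}) holds, and Eqs.~(\ref{mod}) give
\begin{gather}
\xi'=\zeta+O(\delta/t_1),\qquad \zeta'=B/L^3+O(\delta), \label{slow}\\
B(T)=B(T_0)-(T-T_0)+\frac\delta\gamma\int_{t_0}^{t}\frac{\sin(\phi-\chi)}{L}\,dt
+O(\delta). \label{Beq}
\end{gather}

Fix a small $\sigma\in(0,1/4)$ and consider the largest interval
$[T_0,T']\subset[T_0,T_1]$ on which
\begin{equation}
|B-(\pm1-T)|\le\sigma . \label{boot}
\end{equation}
On it, Gronwall's inequality applied to (\ref{slow}) gives
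\begin{equation}
|\xi-\xi_\pm|+|\xi'-\xi_\pm'|\le C\sigma+o(1), \label{close}
\end{equation}
which keeps all the variables bounded. The constants here and below do not depend
on $\sigma$ or $\tau_0$. We claim that the integral term in (\ref{Beq}) is
$O(\tau_0^{-2})+o(1)$. Since $\phi_t=\Omega+O(\delta^3)$, an integration by parts
on any interval where $\Omega\ne0$ yields
\begin{equation}
\Big|\int\frac{e^{i\phi}}{L}\,dt\Big|\lesssim\sup\frac1{|\Omega|}
+\int\Big(\frac{|L_t|}{\Omega^2}+\frac{\delta^3}{|\Omega|}\Big)dt,
\qquad \Omega=k\xi\,\frac{1+L}{L^2}. \label{ibp}
\end{equation}

For $T\le1/4$ we have $\pm B\ge1/2$. As $\delta/t_1\ll T_0$, Eq.~(\ref{slow})
gives $\pm\xi'\asymp T$ and $\pm\xi\asymp T^2$. Hence
$|\Omega|\asymp\delta^3t^2$ and $|L_t|\lesssim\delta^3t$, and the right side of
(\ref{ibp}) is $O(\delta^{-1}\tau_0^{-2}+\delta/\tau_0)$.

Consider next $T\ge1/4$. The function $\xi_-$ is negative. The function $\xi_+$
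is positive up to $T=1$ and strictly concave afterwards, so it has at most one
zero, which is simple. Put $h=(kt_1)^{-1/2}$, which tends to zero by
(\ref{orders}). By (\ref{close}), for small $\sigma$ the set where $|\xi|\le h$ is
empty or is an interval of $T$ of length $O(h)$. It contributes $O(ht_1)$ to the
integral. Outside it $\int|\xi'|\xi^{-2}dT\lesssim1/h$, and (\ref{ibp}) gives
$O(1/(kh))$. After multiplication by $\delta$, both contributions are
$O((\delta t_1)^{-1/2})=o(1)$. The claim follows.

For $\tau_0$ large, (\ref{boot}) is therefore strict, and $T'=T_1$. As $\sigma$ is
arbitrary, $\xi\to\xi_\pm$ uniformly on $[0,T_1]$. Together with $b\to0$ and
(\ref{rad}), this proves (ii).

If $k_c\le k_\infty<\infty$, we may take $\ell_+(T_1)$ arbitrarily small, so
$G^+\to\infty$. If $k_\infty=\infty$, we repeat the argument for $v^+$ with $t_1$
replaced by $\beta_0^{-1/2}$ and $k$ by $1$. The scales still satisfy
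$\delta^{-1}\ll t_1\lesssim\delta^{-3/2}$, and the loss term in (\ref{Beq}) now
tends to zero. The limit equation is $\ell''=-\ell^{-3}$, with solution
$\ell^2=1-T^2$, and again $G^+\to\infty$.

\subsection{Return to the homogeneous state}

Put $Y=\int|\nabla v|^2$. For $\|v\|^2=M+Y\le2M_c$ we have $|P|\le C_Pa$ for some
constant $C_P$, and (\ref{GN}) gives
\[
H\ge\frac{M_c}2-\frac{(M_c-M)(M_c-Y)}{2M_c}-C_Pa .
\]
Consider the open set
\begin{equation}
\|v\|^2<2M_c,\qquad H(v)<M_c/2-(C_P+1)a . \label{well}
\end{equation}
In it $(M_c-M)(M_c-Y)>2M_ca$. Both factors are positive, since their sum is.
Hence $Y<M_c$ and $\|v\|^2\le2M_c-c\sqrt a$. Equation~(\ref{GN}) also implies
$\int|v|^4\le\|v\|^4/(2M_c)$. In the set (\ref{well}) we thus have
$H\asymp\|v\|^2$ and
\[
Z\ge\|v\|^2\Big(1-\frac{\|v\|^2}{2M_c}-Ca\Big)\ge c\sqrt a\,\|v\|^2 .
\]
By Eq.~(\ref{ham}), $H_t\le-c\ep\sqrt a\,H$. A solution that enters (\ref{well})
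therefore never leaves it, exists for all later times, and decays exponentially.

We now show that both orbits enter this set when $k_\infty<k_c$. Let
$f_\pm=\xi_\pm(1+\ell_\pm)/\ell_\pm^2$ be the limit of $\Omega/k$. As
$T\to\infty$, $f_\pm$ tends to $-1/k_\infty$ if $k_\infty>0$. If $k_\infty=0$, then
$f_\pm=\pm T^2-T^3/3$. In both cases we can fix $T_1$, beyond the maximum of
$\xi_+$, such that $f_\pm(T_1)<0$ and $\int_0^{T_1}f_\pm\,dT<0$. By (\ref{rad})
and (\ref{orders}), $|b|+n+a=o(k)$. Equations~(\ref{ham}), (\ref{decomp}) and
(\ref{Zest}) then give, at $T=T_1$,
\[
\|v\|^2=2M_c+M_ck\,[f_\pm(T_1)+o(1)],\qquad
H(v)-H(v_*)=M_c\,\ep t_1k\Big[\int_0^{T_1}f_\pm\,dT+o(1)\Big].
\]
Since $\ep t_1k\asymp\delta^3k\gg a$, both conditions in (\ref{well}) hold.
Afterwards $Y<M_c$, so the limit of the gain is determined by (\ref{wave}). This
completes the proof of (iii).

\subsection{The threshold}

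Now fix the parameters. By (i), the time-one map has a hyperbolic fixed point at
$v_*$, and hence smooth local stable and unstable manifolds \cite{Shub}. Take
coordinates $(u,z)$ in which these are $u=0$ and $z=0$, with $u$ increasing along
$e_+$. Each step contracts $z$ in an adapted norm, and multiplies $u$ by
$e^{\mu-\ep}[1+O(|u|+\|z\|)]$. The sum of these corrections along an orbit is
bounded by two geometric series. An orbit starting at distance $\Delta>0$ from
$u=0$ thus reaches a fixed small value of $|u|$ after a time
$\ln(1/\Delta)/(\mu-\ep)+O(1)$. At that moment $z\to0$ as $\Delta\to0$, so the
orbit is close to a compact arc of $v^+$ or of $v^-$. By continuous dependence it
follows that orbit into the open set (\ref{well}), where the decay is uniform.

Finally, the component of the vector $v_*$ along $e_+$ is
$\ip{v_*}{\cL e_-}/\ip{e_+}{\cL e_-}$. The numerator is
$-\mu\ip{v_*}{ie_-}=\mu[M_c+o(1)]$, and the denominator is positive by
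(\ref{pair}). The line $(1+\alpha)v_*$ therefore crosses the stable manifold
transversally, towards the side $+$ as $\alpha$ increases. This proves (iv).

\section{Concluding remarks} \label{sec:concl}

We have derived the excitable phase portrait of Refs.~\cite{GMC,GJMC} from the
partial differential equation, for large detuning. The response has three stages.
First the phase of the LS unlocks according to Eq.~(\ref{pend}), and the pump
adds or removes a fixed amount of power. Then self-focusing competes with the
losses according to Eq.~(\ref{outer}). Finally the field is trapped in the well
(\ref{well}). For $I_s$ equal to a fixed fraction of $I_c$, the spike lasts a time
of order $\theta^{-2/3}$ in units of the cavity lifetime, and the peak intensity
of the limiting profile is $\theta Q(0)^2/\ell_{\min}^2$. The unbounded delay in
(iv) is the Class I behavior described in Ref.~\cite{GJMC}.

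The analysis also adds to that picture in three ways. At large detuning the saddle
has four slow localized modes, whereas two were found at $\theta\simeq1.3$. There
is no saddle-loop of $v_*$ in $\cX$ in the region $I_s\ge C/\theta$, $k\le k_1<k_c$,
since both unstable branches end at the homogeneous state. And there is a second
boundary, Eq.~(\ref{Ic}), at which the gain diverges. In particular, the gain is
unbounded when $\theta\to\infty$ at fixed $I_s$, which fits the strong narrowing
seen in simulations at larger detunings \cite{FH}.

The results are asymptotic. They give no numerical value for the required
detuning, and they do not cover the parameters simulated in Ref.~\cite{GJMC} or
the saddle-loop bifurcation itself. We also have not proved that $v^+$ collapses
in finite time above $I_c$, although collapse is known to survive linear damping
in the unpumped NLSE \cite{Darwich}.

\section*{Appendix A}

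Here we derive Eqs.~(\ref{decomp})--(\ref{nest}).

{\it Decomposition.} Variations of $\phi$, $L$ and $b$ move the profile along
$iQ$, $\Lambda Q$ and $ir^2Q$, up to small errors. The matrix of their products
with $r^2Q$, $i\Lambda Q$ and $i\rho$ is invertible, by the values listed after
(\ref{chain}). The implicit function theorem gives (\ref{decomp}). The test
functions are smooth and decaying, and $v$ is $C^1$ in time with values in
$H^{-1}$, so $p(t)$ is $C^1$. The $L^2$, $L^4$ and $L^6$ norms of $\eta$ are
$O(n)$.

{\it Equations of motion.} Let $U=\mathcal G_p^{-1}v=v_*+\eta$ and $ds=dt/L^2$.
Substitution in Eq.~(\ref{veq}) gives
\[
i\eta_s=S'(U)-L^2\mathcal G_p^{-1}R(\mathcal G_pU)+m_1U+im_2\Lambda U
-\tfrac14m_3r^2U,
\]
\[
m_1=\phi_s+L^2-1,\qquad m_2=L_s/L+b,\qquad m_3=b_s+b^2-2bm_2 .
\]
We have $S'(v_*)=R(v_*)$, and all the coefficients of $R$ are $O(a)$. The first
two terms on the right therefore equal $\cL_0\eta+O(q)$, with the error measured
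in $L^2$. Take the products with $ir^2Q$, $\Lambda Q$ and $\rho$. The left side
vanishes by orthogonality, and (\ref{chain}) shows that each of
\[
Jm_2,\qquad \tfrac14Jm_3-2\ip Q\eta,\qquad
\tfrac12Jm_1-\tfrac14\ip{r^2Q}{\rho}\,m_3
\]
is $O(q+(a+n)|m|)$, where $m=(m_1,m_2,m_3)$. It follows that $|m|\lesssim n+q$, so
these errors are $O(q)$. Since $\mathcal G_p$ is unitary,
\begin{equation}
\beta=8\ip Q\eta/J+O(an+n^2). \label{betaeta}
\end{equation}
Thus $m_2=O(q)$, $m_3=\beta+O(q)$ and $m_1=O(|\beta|+q)$. The first three of
Eqs.~(\ref{mod}) follow from the identities
\[
\phi_t=\Omega+m_1/L^2,\qquad L_t=(m_2-b)/L,\qquad (b/L)_t=(m_3+bm_2)/L^3 .
\]

For the fourth we use $\beta_t=4F(v)/J$. Replacing $v$ by
$\mathcal G_{(\phi,L,0)}v_*$ changes $F$ by $O(a(|b|+n))$. Subtracting $F(v_*)=0$
then gives
\[
F(\mathcal G_{(\phi,L,0)}v_*)
=2a\kappa\big[L^{-1}\sin(\phi-\chi)+\sin\chi\big]+O(a^2d),
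\]
which proves (\ref{modbeta}). Equation~(\ref{Zest}) follows in the same way from
$Z(v_*)=0$ and the identity $\ip{S'(f)}{f}=-M_c\Omega$ for
$f=\mathcal G_{(\phi,L,0)}Q$.

{\it Energy inequality.} Keep $p$ fixed and expand
$\mathcal F(f)=W(f)+\frac12\Omega[M(f)-M(v_*)]$ about $f=\mathcal G_pv_*$. Its
value at $f=v$ is $W(v)+J\Omega\beta/8$. We have
\begin{align*}
\mathcal F(\mathcal G_pv_*)&=\frac{Jb^2}{8L^2}+O(ad^2),\\
\mathcal F'(\mathcal G_pv_*)&=L^{-2}\mathcal G_p
\big(ib\Lambda Q+\tfrac14b^2r^2Q\big)+O(ad)\quad\text{in }L^2 .
\end{align*}
Indeed, direct computation gives these formulas without errors when $a=\ep=0$ and
$v_*=Q$. The errors are smooth in $p$, periodic in $\phi$, and $O(a)$ together
with their first two derivatives. At $p=(0,1,0)$ the first error vanishes with its
gradient and the second vanishes, because $W(v_*)=0$ and $W'(v_*)=0$.

By orthogonality, the term linear in $w$ is $O(adn)$. The higher terms are
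\[
\tfrac12L^{-2}\ip{\cL_0\tilde w}{\tilde w}+O\big((a+|b|+n)n^2\big),\qquad
\tilde w=\mathcal G_{(\phi,L,0)}^{-1}w=e^{-ibr^2/4}\eta .
\]
The products of $\tilde w$ with $Q$, $r^2Q$ and $i\rho$ differ from those of
$\eta$ by $O(|b|n)$. By (\ref{coer}) and (\ref{betaeta}), the higher terms are at
least $cn^2-C\beta^2$. Using $adn\le a(d^2+n^2)$ we obtain (\ref{nest}).

\section*{Appendix B}

Here we prove the properties of Eqs.~(\ref{pend}) and (\ref{outer}).

{\it The pendulum.} Multiplying Eq.~(\ref{pend}) by $\Phi'$ and integrating gives
\begin{equation}
\Phi'\Phi'''=\tfrac12\Phi''^2+1-\cos\Phi . \label{first}
\end{equation}
The first three derivatives are positive near $\tau=-\infty$. By (\ref{first}),
$\Phi'''$ is positive while $\Phi'$ and $\Phi''$ are. All three therefore remain
positive, and $\Phi'\to\infty$. Moreover,
\[
\Big(\frac{\Phi''^2}{2\Phi'}\Big)'=\frac{\Phi''(1-\cos\Phi)}{\Phi'^2}.
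\]
The right side is nonnegative and at most $-2(1/\Phi')'$. Hence
$\Phi''^2/(2\Phi')$ increases to a finite limit $\gamma>0$, and by (\ref{first})
$\Phi'''$ has the same limit.

{\it The width equation.} Write $\ell=\ell_+$ and let $k>0$. On $0\le T\le1$ the
solution is concave and decreasing. The right side of Eq.~(\ref{outer}) is then
increasing in $\ell$ and decreasing in $k$, so by comparison $\ell(T)$ decreases
with $k$. By continuous dependence, the values of $k\ge0$ for which $\ell>0$ on
$[0,1]$ form an interval $[0,k_c)$. Since $\ell\le1$ there, we have
\[
\ell''\le-k(1-T),\qquad (\ell^2)'''=2k/\ell^2\ge2k .
\]
The first inequality gives $\ell(1)\le1-k/3$. The second gives
$\ell^2\ge1-kT^2+kT^3/3\ge1-2k/3$. Thus $3/2\le k_c\le3$.

Let $k<k_c$ and $T>1$. The quantity $N=\ell'^2+k(T-1)/\ell^2$ satisfies
$N'=k/\ell^2\le N/(T-1)$. It stays finite, so $\ell$ exists and is positive for
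all $T$. In this range $\ell$ is strictly convex, and it cannot be bounded, since
then $\ell''\to\infty$. It therefore has a single nondegenerate minimum and tends
to infinity. The same convexity argument applies to $\ell_-$. Continuous
dependence shows that $\ell_{\min}$ is continuous, and that it tends to zero as
$k\to k_c$, because the solution at $k_c$ reaches zero. For small $k$,
$\ell=1-k(T^2/2-T^3/6)+O(k^2)$ on bounded intervals, so
$\ell_{\min}=1-2k/3+O(k^2)$.

\end{document}
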